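# Nonequilibrium steady state distribution of disordered mean-field rotators: exact range of the inverse-friction expansion and its summation at arbitrary inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campa, Gupta and Ruffo expanded the inhomogeneous stationary distribution of noisy, driven mean-field rotators in the inverse damping coefficient. Their series is asymptotic, and they proposed on numerical grounds to sum it by Borel's method. We show that, in a suitable normalization, the Borel transform is governed by a wave equation whose growth is bounded independently of the interaction. For every analytic potential, Borel summation therefore gives the exact distribution of all rotators whose free drift velocity is below twice the thermal velocity. This threshold is sharp: apart from countable sets of exceptional parameters, the Borel integral diverges beyond it. With Gaussian frequencies it thus fails, at every inertia, for a positive fraction of the rotators. We then give another summation of the same coefficients and prove that it converges, with a rate, at every inertia, temperature and torque. It yields the self-consistent states for any symmetric frequency distribution.

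## 1. Introduction

Large populations of oscillators with different natural frequencies can lock to a common rhythm. This happens in biological tissues, in arrays of Josephson junctions and in power grids, and the Kuramoto model is its standard description [1, 2]. When inertia and noise are included, the oscillators become rotators in contact with a heat bath, and their frequencies become quenched random torques [3, 4]. The synchronized phase is then a spatially inhomogeneous nonequilibrium stationary state (NESS). Its distribution is not of Gibbs form and has to be found from a Kramers equation.

Campa, Gupta and Ruffo [5] computed this distribution for a general periodic mean-field potential as a series in the inverse damping coefficient $\sqrt m$. Low-order truncations matched their simulations, while high-order ones became unstable. They concluded from numerical evidence that the series is Borel summable. It remained open for which parameters this is true, and whether the coefficients determine the NESS when the inertia is not small.

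In this paper we answer both questions. Let $\sigma\omega$ be the torque on a rotator and $T$ the temperature. We prove the following.

- Normalized by its current, the series is Borel summable to the exact distribution whenever $m\sigma^2\omega^2<4T$, for every analytic potential of any strength.
- The constant $4$ is optimal for every nonconstant potential shape. Beyond the threshold the Borel integral generically diverges, also in the normalization of [5].
- If the powers of $\sqrt m$ are replaced by weights obtained from a finite linear system, the sum converges to the NESS for **all** $m$, $T$ and $\sigma\omega$. The convergence carries over to the disorder average and to the self-consistency equations.

Our method is to fix the current, which closes the equations for the Hermite modes of order two and higher. They become a resolvent equation whose spectral parameter is the damping. The use of the damping as a spectral parameter goes back to the Stieltjes representations of transport coefficients by Avellaneda and Majda [6] and Pavliotis [7], where the operator is antisymmetric. Here the torque destroys antisymmetry, and the threshold measures by how much. The weights are those of the minimal residual method [8], studied for unbounded operators in [9]. We prove its convergence even though the damping may lie inside the numerical range of the operator.

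We remark on other approaches to the same state. Matrix continued fractions [10] were applied to this model in [11]. They work numerically at general inertia, but we know of no proof of their convergence out of equilibrium. The first correction in the mass was obtained in closed form in [12]. Expansions in the strength of the potential appear in [13] and, up to cubic order near the onset of synchronization, in [14]. An expansion in the torque is proved to converge for small torque in [15]. For decaying conservative forces, large-friction asymptotics of eigenvalues and resonances are proved in [16]. None of these works determines the range of the inverse-friction series or sums it at arbitrary inertia.

Section 2 defines the models. Section 3 solves the Kramers equation and contains the results, which Section 4 illustrates with the Kuramoto potential. Conclusions follow, and three appendices hold the longer proofs.

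## 2. The class of models

In the dimensionless units of [5], the $N$ rotators obey

$$
\dot\theta_i=v_i,\qquad 
\dot v_i=-\frac{v_i}{\sqrt m}-\frac1N\sum_{j}u'(\theta_i-\theta_j)+\sigma\omega_i+\Big(\frac{T}{\sqrt m}\Big)^{1/2}\eta_i(t), \tag{1}
$$

with $m,T>0$ and Gaussian noise $\langle\eta_i(t)\eta_j(t')\rangle=2\delta_{ij}\delta(t-t')$. The potential $u(\theta)=\sum_{s\ge1}\tilde u_s(1-\cos s\theta)$ is assumed analytic, so that $\tilde u_s$ decays exponentially. The Kuramoto model has $\tilde u_s=\delta_{s,1}$. The frequencies have a symmetric distribution $\mathcal G(\omega)$, which need not be unimodal or have any moments.

As in [5], we take $N\to\infty$ and consider stationary states invariant under $(\theta,v,\omega)\to(-\theta,-v,-\omega)$. Each rotator then moves in the potential $TU(\theta)$, where

$$
U(\theta)=-\frac1T\sum_s\tilde u_sR_s\cos s\theta,\qquad 
R_s=\int d\omega\,\mathcal G(\omega)\,\langle\cos s\theta\rangle_\omega . \tag{2}
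$$

Here $\langle\cdot\rangle_\omega$ is the stationary average at frequency $\omega$. We set

$$
x=\frac v{\sqrt T},\qquad \epsilon=\frac1\kappa=\sqrt{mT},\qquad \alpha=\frac{\sigma\omega}T,\qquad a(\theta)=U'(\theta)-\alpha. \tag{3}
$$

Until Section 3.4, $\omega$ is fixed and $U$ is any real analytic $2\pi$-periodic function.

## 3. The Kramers equation and its stationary solutions

The stationary distribution solves

$$
x\,\partial_\theta f-a\,\partial_xf=\kappa\,\partial_x(\partial_x+x)f . \tag{4}
$$

For every smooth $U$, real $\alpha$ and $\kappa>0$, the corresponding diffusion has exactly one invariant probability measure, and this measure has a smooth density $f_*$ [15, Proposition 1].

Let $\Phi(x)=e^{-x^2/2}/\sqrt{2\pi}$, and let $H_n$ be the Hermite polynomials orthonormal with respect to $\Phi$. Writing $f=\Phi\sum_nb_n(\theta)H_n$ and $\partial=\partial_\theta$ gives the Brinkman hierarchy [5, 10]

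$$
\sqrt n\,(\partial+a)b_{n-1}+\sqrt{n+1}\,\partial b_{n+1}+\kappa n\,b_n=0,\qquad n\ge0. \tag{5}
$$

The equation $n=0$ says that the current $b_1$ is constant.

### 3.1 Solution of the hierarchy (5)

Let $e_2,e_3,\dots$ be the standard basis of $\ell^2$, and define

$$
Se_n=\frac{e_{n+1}}{\sqrt n},\qquad J=S+S^* .
$$

In terms of $y=\sum_{n\ge2}\sqrt n\,b_ne_n$, the equations (5) with $n\ge2$ read

$$
(\kappa-M)\,y=b_1c_0,\qquad M=-J\partial-aS,\qquad c_0=-a\,e_2. \tag{6}
$$

Both $S$ and $J$ are compact. The eigenvalues of $J$ are simple, because $J$ is tridiagonal. Its kernel is trivial: $Jy=0$ forces the odd components to vanish and the even ones to grow in modulus. Substitution shows that the positive vector

$$
p_n=\frac{n-1}{\sqrt{(n-1)!}} \tag{7}
$$

satisfies $Jp=p$. Hence $\|J\|=1$, by Schur's test.

We use the scalar product $\langle y,z\rangle=\int_0^{2\pi}e^{U}\sum_n\bar y_nz_n\,d\theta$. The operator $M$ generates a group, because it is a bounded perturbation of $-J\partial$, which is skew-adjoint in the equivalent unweighted norm. Integration by parts gives

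$$
\operatorname{Re}\langle y,-J\partial y\rangle=\tfrac12\langle y,U'Jy\rangle,\qquad 
\operatorname{Re}\langle y,-aSy\rangle=-\tfrac12\langle y,aJy\rangle .
$$

The potential cancels in the sum:

$$
\operatorname{Re}\langle y,My\rangle=\frac\alpha2\langle y,Jy\rangle . \tag{8}
$$

Since $\|J\|=1$, it follows that

$$
\|e^{tM}\|\le e^{|\alpha t|/2},\qquad 
\|(z-M)^{-1}\|\le\frac1{\operatorname{Re}z-|\alpha|/2}\quad\text{for }\operatorname{Re}z>\frac{|\alpha|}2 . \tag{9}
$$

It remains to solve the equation $n=1$. Put $g(\theta)=U(\theta)-\alpha\theta$, $\chi=1-e^{-2\pi\alpha}$ and

$$
I[q](\theta)=\int_\theta^{\theta+2\pi}e^{g(\theta')-g(\theta)}q(\theta')\,d\theta' . \tag{10}
$$

For periodic $q$, the function $I[q]$ is periodic and $(\partial+a)I[q]=-\chi q$. We fix the normalization by choosing $b_1=\chi\epsilon$, and set

$$
Y=(\kappa-M)^{-1}c_0,\qquad 
b_0=I[1-\epsilon aY_2]-\chi\epsilon Y_2,\qquad 
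b_n=\frac{\chi\epsilon Y_n}{\sqrt n}\quad(n\ge2). \tag{11}
$$

Then

$$
(\partial+a)b_0=-\chi(1+\epsilon\,\partial Y_2), \tag{12}
$$

which is the equation $n=1$. Appendix A shows that (11) makes sense also for $\kappa\le|\alpha|/2$, and identifies the solution.

**Result 1.** *The resolvent $(z-M)^{-1}$ is meromorphic in $\operatorname{Re}z>0$ and has no pole on the positive real axis. For every $\kappa>0$ and real $\alpha$, the function $f$ defined by (11) is a nonzero multiple of $f_*$.*

### 3.2 The range of Borel summation

Expanding the resolvent gives the formal series

$$
Y\sim\sum_{k\ge0}\epsilon^{k+1}c_k,\qquad c_{k+1}=Mc_k. \tag{13}
$$

For $\alpha\neq0$, a formal solution of (5) is determined by the scalar series $b_1$. The series of [5], in which $b_0(0)$ is kept independent of $m$, is therefore (11) and (13) divided by the scalar series $b_0(0)$, up to a constant factor. In our normalization the recursion involves no integrals.

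We bound the coefficients by the usual Cauchy–Kovalevskaya argument. Let $|y|_h=\sum_\ell e^{h|\ell|}\|\hat y(\ell)\|_{\ell^2}$, where $\hat y(\ell)$ are the Fourier coefficients, and choose $h>0$ with $|a|_h<\infty$. We have $|ay|_h\le|a|_h|y|_h$ and $|\partial y|_{h-\delta}\le|y|_h/(e\delta)$. Taking $k$ steps of size $\delta=h/k$ gives

$$
|c_k|_0\le|a|_h\Big(\frac k{eh}+|a|_h\Big)^k\le A_h\frac{k!}{h^k},\qquad A_h=|a|_h\exp(eh|a|_h). \tag{14}
$$

With $k+1$ steps we obtain $|\partial c_k|_0\le A_h(k+1)!/h^{k+1}$.

Thus $W(t)=\sum_kt^kc_k/k!$ converges for $|t|<h$ in the Sobolev space $H^1$. It solves the symmetric hyperbolic system

$$
\partial_tW+J\,\partial_\theta W+aSW=0,\qquad W(0)=c_0, \tag{15}
$$

so that $W(t)=e^{tM}c_0$. The relation $W(t+t')=e^{tM}W(t')$ continues $W$ analytically to the strip $|\operatorname{Im}t|<h$. If $U$ is a trigonometric polynomial, $h$ is arbitrary and $W$ is entire.

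The derivative $\partial W$ obeys (15) with the source $-a'SW$. By (9) and Duhamel's formula,

$$
\|W(t)\|_{H^1}\le C(1+|t|)\,e^{|\alpha\operatorname{Re}t|/2}
$$

in every narrower strip. In particular, this bounds $W$ uniformly in $\theta$.

Recall that the Borel transform of $\sum_k q_k\epsilon^k$ is $\mathcal B(t)=\sum_k q_kt^k/k!$, and that its Borel sum is $\kappa\int_0^\infty e^{-\kappa t}\mathcal B(t)\,dt$. This is the prescription of [5]. The Borel transform of $\epsilon Y$ is $\int_0^t(t-t')W(t')\,dt'$. For $\kappa>|\alpha|/2$ its Borel integral converges absolutely, and equals

$$
\epsilon\int_0^\infty e^{-\kappa t}W(t)\,dt=\epsilon(\kappa-M)^{-1}c_0 .
$$

In (11), the functions $b_0$ and $b_n$ are obtained from $\epsilon Y$ by bounded operations independent of $\epsilon$. This proves part (i) below. Part (ii) is proved in Appendix B.

**Result 2.** *(i) For every analytic $U$, the series for all the $b_n$ are Borel summable to (11), uniformly in $\theta$, whenever $\kappa>|\alpha|/2$, that is, whenever*

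$$
m\sigma^2\omega^2<4T . \tag{16}
$$

*(ii) Let $U=rU_0$, where $U_0$ is any nonconstant analytic potential. For all but countably many $r$, the following holds for all but countably many $\alpha$. For every $0<\kappa<|\alpha|/2$, the Borel integral for $b_0(\theta)$ diverges on an interval of angles. The same is true for $b_0(\theta)/b_0(0)$, which is the series of [5], and for the density $b_0(\theta)/\int b_0$.*

A free rotator drifts with velocity $\sqrt m\,\sigma\omega$. Condition (16) says that this speed is less than twice the thermal velocity $\sqrt T$.

Within this range we also obtain an explicit truncation error. Inserting the first $K$ terms of (13) in $(\kappa-M)Y=c_0$ leaves the residual $\epsilon^Kc_K$. By (9),

$$
\Big\|Y-\sum_{k<K}\epsilon^{k+1}c_k\Big\|\le\frac{\epsilon^{K+1}\|c_K\|}{1-\sqrt{m\sigma^2\omega^2/4T}} . \tag{17}
$$

### 3.3 Summation at arbitrary inertia

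The poles that obstruct Borel summation lie off the real axis, by Result 1. To get past them, we keep the coefficients $c_k$ and change their weights:

$$
Y^{(K)}=\sum_{k<K}w_kc_k,\qquad 
\rho_K=\min_{w}\big\|c_0-(\kappa-M)Y^{(K)}\big\| . \tag{18}
$$

With $d_k=\kappa c_k-c_{k+1}$, the minimizing weights solve the $K\times K$ system

$$
\sum_{k<K}\langle d_j,d_k\rangle\,w_k=\langle d_j,c_0\rangle,\qquad 0\le j<K. \tag{19}
$$

For $\alpha\ne0$ this system is nonsingular. Indeed, the highest component of $c_k$ has index $k+2$ and is a nonzero multiple of $(\partial+a)^ka$. It does not vanish identically, since $\partial+a$ is injective on periodic functions. For $\alpha=0$ no summation is needed, because (11) is the Gibbs state.

The span of $c_0,\dots,c_{K-1}$ is unchanged when (13) is multiplied by a nonzero scalar series. Hence (18) uses the same information as the coefficients of [5] up to the corresponding order.

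Let $f^{(K)}$ be obtained by using $Y^{(K)}$ in place of $Y$ in (11). Since $Y-Y^{(K)}$ is the resolvent applied to the residual, Result 1 gives $\|Y-Y^{(K)}\|\le C\rho_K$. The Cauchy–Schwarz inequality then gives the same bound for $f-f^{(K)}$ in $L^1$. Appendix C estimates $\rho_K$, with the following outcome.

**Result 3.** *For every analytic $U$, all $m,T>0$ and every torque, there are $C,c>0$ such that*

$$
\|f-f^{(K)}\|_{L^1}\le C\rho_K,\qquad 
\rho_K\le
\begin{cases}
CK^{-c} & \text{in general},\\[2pt]
Ce^{-c(\ln K)^2} & \text{if $U$ is a trigonometric polynomial}.
\end{cases} \tag{20}
$$

*The constants are uniform when $(\kappa,\alpha)$ ranges over a compact subset of $(0,\infty)\times\mathbb R$ and $|U'|_h$ is bounded for some $h>0$. For the second bound, the degree of $U$ must also be bounded.*

The residual $\rho_K$ is computable and nonincreasing in $K$. Every truncation of the original series is an admissible choice in (18), so

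$$
\rho_K\le\min_{k\le K}\epsilon^k\|c_k\| .
$$

In terms of the residual, the new sum is therefore never worse than optimal truncation.

### 3.4 Self-consistency

We now let $U$ depend on $R=(R_s)\in[-1,1]^{\mathbb N}$ through (2). This set is compact in the product topology. Define the probability density

$$
f_*^{(K)}=\frac{|f^{(K)}|}{\|f^{(K)}\|_{L^1}} .
$$

For $\alpha\ne0$ the denominator is positive, since $b_1\neq0$. For $\alpha=0$ we take the Gibbs state. Let $\Psi(R)$ and $\Psi^{(K)}(R)$ be the right side of the equation for $R_s$ in (2), evaluated with $f_*$ and with $f_*^{(K)}$. Both maps are continuous, by the nonsingularity of (19) and dominated convergence.

For $|\omega|\le\omega_0$, the norm $\|f\|_{L^1}$ is continuous and nonzero on a compact set of parameters, so it is bounded below. By Result 3,

$$
\|f_*-f_*^{(K)}\|_{L^1}\le\frac{2\|f-f^{(K)}\|_{L^1}}{\|f\|_{L^1}}\longrightarrow0
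$$

uniformly in $R$ and in $|\omega|\le\omega_0$. For $|\omega|>\omega_0$ the left side is at most $2$. Letting first $K$ and then $\omega_0$ tend to infinity proves the following.

**Result 4.** *For all $m,T>0$, all $\sigma$ and every symmetric $\mathcal G$,*

$$
\sup_R\int d\omega\,\mathcal G(\omega)\,\|f_*-f_*^{(K)}\|_{L^1}\longrightarrow0. \tag{21}
$$

*Hence $\Psi^{(K)}\to\Psi$ uniformly, and every accumulation point of solutions of $R=\Psi^{(K)}(R)$ is an exact self-consistent state.*

## 4. Illustration: the Kuramoto interaction potential

For the Kuramoto potential, $a=r\sin\theta-\alpha$ with $r=R_1/T$. Writing $P=a'+a^2$, the first coefficients are

$$
c_0=-a\,e_2,\qquad c_1=\frac P{\sqrt2}\,e_3,\qquad 
c_2=-\frac{P'}2\,e_2-\frac{P'+aP}{\sqrt6}\,e_4 . \tag{22}
$$

In general, $c_k$ is a trigonometric polynomial of degree at most $k+1$. Its nonzero components have $n\le k+2$, with $n-k$ even. At the lowest order, (19) replaces the weight $\epsilon$ by

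$$
w_0=\frac{\epsilon}{1+\epsilon^2\|c_1\|^2/\|c_0\|^2},
$$

which stays bounded as $m\to\infty$.

The density and the pressure $\int v^2f\,dv$ at a given frequency require only $Y_2$. Up to their common normalization, they are $b_0$ and $T\,I[1-\epsilon aY_2]$. As a check, for $r=0$ equation (11) gives $b_n=(\chi/\alpha)(\alpha\epsilon)^n/\sqrt{n!}$. This is the incoherent Maxwellian centred at $v=\sqrt m\,\sigma\omega$.

Self-consistency is now one equation for $R_1$, and Result 4 has a converse. By uniform convergence and the intermediate value theorem, every isolated root at which $\Psi(R_1)-R_1$ changes sign is a limit of roots of $\Psi^{(K)}(R_1)-R_1$. This covers both the upper and the lower branch of a hysteresis loop, away from the turning points.

Result 2 also clarifies the observations in [5]. The Borel transform of the series (13) is entire, but the Borel integral converges only in a limited range. For Gaussian $\mathcal G$ and $\sigma>0$, the frequencies $|\omega|>2\sqrt{T/m}/\sigma$ have positive weight at every $m$. Outside a countable set of values of $R_1/T$, the prescription of Borel summing at each frequency and then averaging is therefore not defined for the whole population, however small $m$ is.

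For the parameters $m=T=0.25$ and $\sigma=0.295$ used in [5], the threshold is $|\omega|\simeq6.8$. The weight beyond it is about $10^{-11}$, far too small to be noticed numerically. For their other choice, $m=5$, $T=0.25$ and $\sigma=0.2$, the threshold is $|\omega|=\sqrt5$, and about $2.5\%$ of the rotators lie beyond it. Results 3 and 4 apply in both cases.

## 5. Conclusions

We have shown that the coefficients of the inverse-friction expansion determine the NESS of mean-field rotators at every inertia. Borel summation recovers the state for $m\sigma^2\omega^2<4T$, and generically fails beyond this threshold. The minimal residual sum converges on both sides of it, and gives the self-consistent states even for heavy-tailed frequency distributions.

Some limits should be stated. The divergence is proved outside countable exceptional sets, and we make no claim at the threshold itself. Beyond the threshold, the constants in (20) are not explicit. The proved rate is slower than geometric, and we do not claim that the method is faster in practice than continued fractions. The dynamical stability of the states is not addressed.

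## Appendix A. Absence of real poles

**Meromorphy.** For $\operatorname{Re}z>0$,

$$
z-M=\big[1+aS(z+J\partial)^{-1}\big](z+J\partial).
$$

On the Fourier mode $\ell$, the operator $S(z+J\partial)^{-1}$ acts as the compact operator $S(z+i\ell J)^{-1}$. Since $\ker J=0$, both $(z+i\ell J)^{-1}$ and its adjoint tend strongly to zero as $|\ell|\to\infty$. As $S$ is compact, these blocks tend to zero in norm. Thus $aS(z+J\partial)^{-1}$ is compact. By (9) and the analytic Fredholm theorem, the resolvent is meromorphic in $\operatorname{Re}z>0$, and its poles are eigenvalues of $M$.

**Identification of solutions.** Let $\kappa>0$, and let real functions $b_n$ solve (5) in the sense of distributions, with $\sum_n\int b_n^2<\infty$. Then $(1+|x|)f$ is integrable. Let

$$
\mathcal L=x\partial_\theta-a\partial_x+\kappa(\partial_x^2-x\partial_x)
$$

be the generator of the diffusion, and $P_t$ its semigroup.

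The hierarchy says that $\int f\mathcal L\psi=0$ for finite Fourier–Hermite sums $\psi$. For smooth $\psi$ with bounded derivatives, these sums converge in all Gaussian Sobolev norms, so the identity extends to such $\psi$. The noise is additive and the drift has bounded derivatives, so $P_t$ preserves this class of functions. Hence $\frac d{dt}\int fP_t\psi=0$, and $f$ is an invariant signed measure. Its positive and negative parts are then invariant too. By uniqueness, $f$ is a multiple of $f_*$.

**No positive eigenvalue.** For $\alpha=0$ this follows from (9). Let $\alpha\ne0$, and suppose that $My=\kappa y$ with $\kappa>0$ and $y\neq0$. We may take $y$ real. The functions

$$
b_0=-y_2-\chi^{-1}I[ay_2],\qquad b_1=0,\qquad b_n=y_n/\sqrt n\quad(n\ge2)
$$

solve (5). After rescaling they therefore represent $f_*$, which would carry no current.

We exclude this by the entropy balance, given formally in [15, Section 2.2]. Write $f_*=\mu\varphi$ with $\mu=e^{-U}\Phi$. The function $\varphi$ is smooth and nonnegative. Both $\varphi$ and $\partial_x\varphi$ are in $L^2(\mu)$, because $y$ is square integrable. Equation (4) becomes

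$$
(x\partial_\theta-U'\partial_x)\varphi+(x-\partial_x)(\kappa\,\partial_x\varphi-\alpha\varphi)=0 .
$$

Multiply by $\mu\ln(\varphi+\delta)$ and by a smooth cutoff at $|x|\sim X$, and integrate. The flow $x\partial_\theta-U'\partial_x$ preserves $\mu$, and a primitive of $\ln(\varphi+\delta)$ is $O(1+\varphi^2)$. So the first term is $O(1/X)$, as are all other terms containing a derivative of the cutoff. Letting $X\to\infty$,

$$
\kappa\int\mu\,\frac{(\partial_x\varphi)^2}{\varphi+\delta}=\alpha\int\mu\,\frac{\varphi\,\partial_x\varphi}{\varphi+\delta}.
$$

As $\delta\to0$, the right side tends to $\alpha\int\mu\,\partial_x\varphi=\alpha\int xf_*=0$. The left side is nonnegative and does not decrease as $\delta$ decreases, so $\partial_x\varphi=0$. This means $y=0$, a contradiction.

Thus (11) is defined for every $\kappa>0$, and gives a multiple of $f_*$. The multiple is nonzero for $\alpha\ne0$, because $b_1\neq0$. For $\alpha=0$, equation (8) gives $\langle c_0,Y\rangle=\kappa\|Y\|^2$, and so

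$$
b_0=e^{-U}\Big(\int_0^{2\pi} e^U+\|Y\|^2\Big)>0 .
$$

This proves Result 1.

## Appendix B. Sharpness of the threshold

The reflection $(\theta,x)\to(-\theta,-x)$ reverses $\alpha$, so we may assume $\alpha>0$. We regard (11) as a function of a complex variable $z$ in place of $\kappa$, and show that it has poles arbitrarily close to the line $\operatorname{Re}z=\alpha/2$.

Let $\lambda_*\in(0,1)$ be the second largest eigenvalue of $J$. Fix a box $|r|<r_0$, $0<\alpha_0<\alpha<\alpha_1$, and a number

$$
0<\delta<\min\{1/2,\ (1-\lambda_*)\alpha_0/4\}.
$$

For a positive integer $L$, let $D_L$ be the disc of radius $\delta$ centred at $\alpha/2-iL$, and $\Gamma_L$ its boundary.

**Step 1: the resolvent is bounded on $\Gamma_L$.** We have

$$
e^{U/2}Me^{-U/2}=M_0+aZ,\qquad M_0=-J(\partial-\alpha/2),\qquad Z=\tfrac12(S^*-S).
$$

In the unweighted norm $M_0$ is normal. Its eigenvalues are $\lambda(\alpha/2-i\ell)$, where $\lambda$ is an eigenvalue of $J$ and $\ell\in\mathbb Z$. By the choice of $\delta$, the resolvent $\mathcal R=(z-M_0)^{-1}$ has norm at most $1/\delta$ on $\Gamma_L$.

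We claim that $\|\mathcal R\,aZ\,\mathcal R\|\to0$ as $L\to\infty$, uniformly on $\Gamma_L$ and in the box. The operator $Z$ is compact, real and antisymmetric, so its diagonal vanishes in a real eigenbasis of $J$. Approximate $Z$ by a finite matrix in this basis, and $a$ by a trigonometric polynomial. It then suffices to treat one harmonic $e^{ik\theta}$ times one matrix element joining eigenvalues $\lambda\ne\lambda'$. The norm of such a term is a constant times

$$
\sup_\ell\ \big|z-\lambda(\alpha/2-i\ell-ik)\big|^{-1}\,\big|z-\lambda'(\alpha/2-i\ell)\big|^{-1}.
$$

Both distances are at least $\delta$. Their imaginary parts are $\lambda\ell-L+O(1)$ and $\lambda'\ell-L+O(1)$, so one of the distances is at least $|\lambda-\lambda'|L/2-O(1)$. This proves the claim.

It follows that $\|(aZ\mathcal R)^2\|\to0$. The Neumann series then shows that $(z-M)^{-1}$ is uniformly bounded on $\Gamma_L$ for large $L$.

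For large $\operatorname{Re}z$ we have $\partial Y=(z-M)^{-1}(\partial c_0-a'SY)$, and this identity extends by analytic continuation. So $Y$ is meromorphic with values in $H^1$, and is uniformly bounded in $H^1$ on $\Gamma_L$. Moreover, $M$ and $c_0$ are affine in $(r,\alpha)$. Hence

$$
\Xi_L(r,\alpha)=\frac1{2\pi i}\oint_{\Gamma_L}\hat Y_2(L;z)\,dz
$$

is real analytic in the box. Here $\hat Y_2(L;z)$ is the $L$-th Fourier coefficient of $Y_2$.

**Step 2: $\Xi_L$ is not identically zero, for arbitrarily large $L$.** At $r=0$, the operator $M$ acts on the mode $\ell$ as

$$
M_\ell=(\alpha-i\ell)S-i\ell S^* .
$$

For $\ell\geq1$, put $\tau_\ell=\sqrt{1+i\alpha/\ell}$ and $\zeta_\ell=-i\ell\tau_\ell$. The finite sections of $M_\ell$ are similar, through $\operatorname{diag}(\tau_\ell^n)$, to those of $\zeta_\ell J$. Both operators are compact, so the spectrum of $M_\ell$ lies in $\zeta_\ell\operatorname{spec}J$.

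The number $\zeta_\ell$ is an eigenvalue, with right and left eigenvectors $\tau_\ell^{\,n}p_n$ and $\tau_\ell^{-n}p_n$. Their pairing $\sum_np_n^2$ is nonzero, so the eigenvalue is algebraically simple. We also have

$$
\zeta_L=\alpha/2-iL+O(1/L),\qquad |\zeta_\ell|^4=\ell^2(\ell^2+\alpha^2).
$$

For large $L$, therefore, $\zeta_L$ is the only spectral point of $M_1,\dots,M_L$ in the closed disc $D_L$. The operator $S$ has spectrum $\{0\}$.

Write $L=jd$ as follows. If $U_0$ is a trigonometric polynomial, let $d$ be its degree and take $j$ large. Otherwise take $j=1$ and a large $d$ with $\hat U_0(d)\neq0$.

Expand $(z-M)Y=c_0$ in powers of $r$. The term of order zero is $Y^{[0]}=\alpha(z-\alpha S)^{-1}e_2$, and the source at first order is

$$
-U_0'\,\big(e_2+SY^{[0]}\big)=-U_0'\,z(z-\alpha S)^{-1}e_2 .
$$

At each higher order, the source is $-U_0'S$ applied to the preceding term. The mode $L$ can be reached at order $r^j$ only by $j$ steps of size $d$. The coefficient of $r^je^{iL\theta}$ in $Y$ is thus

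$$
\big(-id\,\hat U_0(d)\big)^j(z-M_L)^{-1}\xi(z),
$$

where

$$
\xi(z)=\big[S(z-M_{(j-1)d})^{-1}\big]\cdots\big[S(z-M_d)^{-1}\big]\,z(z-\alpha S)^{-1}e_2 .
$$

For $j=1$ there are no factors in square brackets. Taking the residue at $\zeta_L$, we find that the coefficient of $r^j$ in $\Xi_L$ is a nonzero multiple of

$$
Q_L(\alpha)=\sum_{n\ge2}\tau_L^{-n}p_n\,\xi_n(\zeta_L).
$$

This function is analytic for all real $\alpha$, because $|\zeta_L|>|\zeta_\ell|$ for $\ell<L$. At $\alpha=0$,

$$
(\zeta_L-M_\ell)^{-1}=\frac iL\sum_{k\ge0}\Big(\frac{\ell J}L\Big)^k .
$$

The entries of $S$ and $J$ are nonnegative, and $p_n>0$. So $Q_L(0)$ is $(i/L)^{j-1}$ times a positive number. Hence $Q_L$ vanishes identically on no interval, and $\Xi_L\not\equiv0$ in the box.

It follows that $\Xi_L(r,\cdot)$ vanishes identically for at most countably many $r$. For every other $r$, it has at most countably many zeros in $\alpha$. Choose one such $L$, as large as Steps 1 and 3 require, for each rational choice of $r_0,\alpha_0,\alpha_1,\delta$. The unions of the resulting exceptional sets are countable, and they are the exceptions in Result 2(ii).

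**Step 3: the density has a pole.** Suppose that $\Xi_L\neq0$. If $b_0$ were analytic in $D_L$, then so would be $\partial Y_2$, by (12). This would give $\Xi_L=0$. So $b_0$ has a pole in $D_L$.

Now let $\Lambda b_0$ denote either $b_0(0)$ or $\int b_0$, and suppose that $q=b_0/\Lambda b_0$ is analytic in $D_L$. Integrating (12) over $\theta$ gives $\int ab_0=-2\pi\chi$. Hence

$$
\frac1{\Lambda b_0}=-\frac1{2\pi\chi}\int_0^{2\pi} aq\,d\theta
$$

is analytic in $D_L$. By Step 1, on $\Gamma_L$ we have $\Lambda b_0=\Lambda I[1]+O(1/L)$, with $\Lambda I[1]>0$. By the argument principle, $1/\Lambda b_0$ has no zero in $D_L$. Then $b_0=q\,\Lambda b_0$ is analytic there, a contradiction. So $q$ also has a pole in $D_L$.

**Step 4: divergence.** By Section 3.2, for large $\operatorname{Re}z$,

$$
b_0=I[1]+\int_0^\infty e^{-zt}F(t)\,dt,
$$

where $F$ is analytic and exponentially bounded in a half-strip around $t\ge0$. Put $q_0=I[1]/\Lambda I[1]$. Then $q=q_0+\int_0^\infty e^{-zt}\tilde F(t)\,dt$ for large $\operatorname{Re}z$, where $\tilde F$ solves the Volterra equation

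$$
\Lambda I[1]\,\tilde F+(\Lambda F)*\tilde F=F-q_0\,\Lambda F .
$$

Successive approximation shows that $\tilde F$ is also analytic and exponentially bounded in the half-strip. Thus, in all three normalizations, the Borel transform continues along $t>0$, and the Borel integral equals the exact function for large $\operatorname{Re}z$.

Given $\kappa<\alpha/2$, choose $\delta<\alpha/2-\kappa$. The pole found in Step 3 then has real part greater than $\kappa$. Its leading Laurent coefficient is a nonzero continuous function of $\theta$, so it is nonzero on an interval. If the Borel integral converged at $\kappa$ for an angle in this interval, it would define an analytic function in $\operatorname{Re}z>\kappa$. By the identity theorem this function would agree with one having a pole there, which is impossible. This proves Result 2(ii).

## Appendix C. Convergence of the minimal residual sum

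Assume $\rho_K>0$, and let $\nu$ be the residual in (18) divided by its norm. It is orthogonal to $d_0,\dots,d_{K-1}$, and $\langle\nu,c_0\rangle=\rho_K$. Therefore

$$
\langle\nu,c_k\rangle=\kappa^k\rho_K,\qquad 0\le k\le K .
$$

Consequently the function

$$
\gamma(t)=\langle\nu,W(t)\rangle-\rho_Ke^{\kappa t}
$$

has a zero of order at least $K+1$ at $t=0$. We show that its Laplace transform is small at large damping, and then continue this smallness along the real axis to $\kappa$.

Let $\beta=\max\{\kappa,|\alpha|/2\}$. From (9), (14) and $\rho_K\le\|c_0\|$ we obtain

$$
|\gamma(t)|\le2\|c_0\|e^{\beta t}\quad(t\ge0),\qquad 
|\gamma(t)|\le CA_he^{\beta|\operatorname{Re}t|}\quad(|\operatorname{Im}t|<h/2), \tag{C.1}
$$

with $C$ independent of $h$ and $K$.

Put $\tau=h/\pi$. The function $\tanh(t/2\tau)$ maps the strip in (C.1) conformally onto the unit disc. In the strip,

$$
|\cosh(t/2\tau)|\ge8^{-1/2}e^{|\operatorname{Re}t|/2\tau}.
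$$

Apply the Schwarz lemma to the bounded function $\gamma(t)\cosh^{-2\tau\beta}(t/2\tau)$. For $t\geq0$ we have $\tanh(t/2\tau)\le\exp(-2e^{-t/\tau})$, and so

$$
|\gamma(t)|\le CA_h8^{\tau\beta}e^{\beta t}\exp\big(-2Ke^{-t/\tau}\big). \tag{C.2}
$$

Use (C.2) for $t\le\frac\tau2\ln K$, and the first bound of (C.1) for larger $t$. For real $z\ge\beta+1$ this gives

$$
\Big|\int_0^\infty e^{-zt}\gamma(t)\,dt\Big|\le C\delta_K,\qquad 
\delta_K=A_h8^{\tau\beta}e^{-2\sqrt K}+K^{-\tau/2}. \tag{C.3}
$$

The Laplace transform in (C.3), multiplied by $z-\kappa$, equals

$$
E(z)=(z-\kappa)\,\big\langle\nu,(z-M)^{-1}c_0\big\rangle-\rho_K .
$$

By Result 1, the resolvent is analytic and bounded in a complex neighbourhood $\Omega$ of the segment $[\kappa,\beta+2]$. Thus $|E|\le C$ in $\Omega$, uniformly in $K$. On the segment $[\beta+1,\beta+2]$ we have $|E|\le C\delta_K$, while $E(\kappa)=-\rho_K$. The two-constants theorem [17, Section 4.3] yields

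$$
\rho_K\le C\,\delta_K^{\,\vartheta}. \tag{C.4}
$$

Here $\vartheta>0$ is the harmonic measure at $\kappa$ of the slit $[\beta+1,\beta+2]$ in $\Omega\setminus[\beta+1,\beta+2]$. It depends on neither $K$ nor $h$.

With $h$ fixed, (C.4) is the first rate in (20). If $U$ is a trigonometric polynomial of degree $d$, take $h=(\ln K)/4d$. Then $|a|_h\le K^{1/4}|a|_0$ and $\ln A_h=O(K^{1/4}\ln K)$, so that

$$
\delta_K\le C\exp\Big(-\frac{(\ln K)^2}{8\pi d}\Big).
$$

This is the second rate.

Finally, a set of forces with bounded $|a|_h$ is relatively compact in the supremum norm, and its limit points are analytic. The resolvent depends continuously on $a$ in that norm, and by Result 1 it exists at every positive $z$. Hence $\beta$, $\Omega$, $\vartheta$ and $C$ can be chosen uniformly on the parameter sets of Result 3. This completes its proof.

## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

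[2] J. A. Acebrón, L. L. Bonilla, C. J. Pérez Vicente, F. Ritort and R. Spigler, Rev. Mod. Phys. **77**, 137 (2005).

[3] J. A. Acebrón, L. L. Bonilla and R. Spigler, Phys. Rev. E **62**, 3437 (2000).

[4] S. Gupta, A. Campa and S. Ruffo, Phys. Rev. E **89**, 022123 (2014).

[5] A. Campa, S. Gupta and S. Ruffo, *Nonequilibrium inhomogeneous steady state distribution in disordered, mean-field rotator systems*, arXiv:1502.05559.

[6] M. Avellaneda and A. J. Majda, Commun. Math. Phys. **138**, 339 (1991).

[7] G. A. Pavliotis, *Asymptotic analysis of the Green–Kubo formula*, arXiv:1002.4103.

[8] Y. Saad and M. H. Schultz, SIAM J. Sci. Stat. Comput. **7**, 856 (1986).

[9] N. Caruso and A. Michelangeli, *Krylov solvability of unbounded inverse linear problems*, arXiv:2001.08127.

[10] H. Risken, *The Fokker–Planck Equation*, 2nd ed. (Springer, 1996).

[11] M. Komarov, S. Gupta and A. Pikovsky, *Synchronization transitions in globally coupled rotors in presence of noise and inertia: Exact results*, arXiv:1402.5146.

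[12] V. O. Munyaev, L. A. Smirnov, V. A. Kostin, G. V. Osipov and A. Pikovsky, *Analytical approach to synchronous states of globally coupled noisy rotators*, arXiv:1912.01468.

[13] G. Gallavotti, A. Iacobucci and S. Olla, *Nonequilibrium stationary state for a damped rotator*, arXiv:1310.5379.

[14] V. A. Kostin and L. A. Smirnov, *A geometric perspective on synchronization onset in large ensembles of noisy inertial rotators*, arXiv:2612.08617.

[15] A. Iacobucci, S. Olla and G. Stoltz, *Convergence rates for nonequilibrium Langevin dynamics*, arXiv:1702.03685.

[16] X. P. Wang, *Eigenvalues and resonances of the Kramers–Fokker–Planck operator in the large-friction limit*, arXiv:2611.26664.

[17] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).
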